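\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\bB}{\mathbb{B}_{q,t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\tp}{\widetilde{\pi}}

\title{A Short Proof That Compatible DAHA Modules\\ Give $\mathbb{B}_{q,t}$ Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bechtloff Weising showed that a compatible sequence of modules for the positive double affine Hecke algebras determines, functorially, a graded module for the Carlsson--Gorsky--Mellit algebra $\bB$. We give a short, self-contained proof of this theorem. The main point is that the lowering operator $d_-$, defined as a sum whose length grows with the rank, is a linear combination of just two braids. Each of the two commutators in the presentation of $\bB$ then becomes a single monomial, and the relations involving them take one line each. In the stable-limit one of the two braids disappears, and $-d_-$ is the infinite product $\cdots T_{k+1}T_k$.
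\end{abstract}

\tableofcontents

\section{Introduction}

Carlsson and Mellit \cite{CM} proved the Shuffle Theorem by means of a quiver algebra $\mathbb{A}_{q,t}$. Its close relative $\bB$ was found by Carlsson, Gorsky and Mellit \cite{CGM}, who made it act on the equivariant $K$-theory of parabolic flag Hilbert schemes. Both algebras resemble Cherednik's \textit{double affine Hecke algebras} (DAHA) in type $GL$ \cite{Ch}, and it was suggested in \cite{CGM} that the link should pass through limits of partially symmetrized DAHAs. Ion and Wu \cite{IW} obtained the standard representation of $\mathbb{A}_{q,t}$ from a limit of polynomial representations of DAHA. For later work on $\bB$ and on skein-theoretic models, see \cite{GGS,Nov}.

Bechtloff Weising \cite{BW} went beyond the polynomial case. To a \textit{compatible sequence} $C$ of modules $V^{(n)}$ for the positive DAHAs $\sD_n^+$, that paper attaches the space
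$$\fL_\bullet(C)=\bigoplus_{k\ge 0}\ \varprojlim_n L_k(V^{(n)}),\qquad L_k(V)=X_1\cdots X_k\,\epsilon_k(V),$$
where $\epsilon_k$ symmetrizes the last $n-k$ strands. The main theorem \cite[Theorem 3.12]{BW} says that explicit operators $T_i,z_i,d_+,d_-$ make $C\mapsto\fL_\bullet(C)$ a functor to graded $\bB$ modules. The proof given there, the only one known to us, has three long computations. The first shows that the operators preserve the spaces $L_k$. The second checks the relations of $\bB$ by expanding sums in the Hecke algebra, with the help of a formula for Jucys--Murphy elements. The third shows that the operators commute with the connecting maps.

We prove the same theorem, for the same operators, without these computations. Put
$$A_k=q^{n-k}T_{n-1}^{-1}\cdots T_k^{-1},\qquad B_k=T_{n-1}\cdots T_k,\qquad \tp=X_1T_1^{-1}\cdots T_{n-1}^{-1}.$$
The summands of $d_-$ transform like the basis of the Burau representation \cite{Bu}, and this makes their sum telescope (Lemma \ref{two-term}): on $L_k$,
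$$d_-=qA_k-B_k .$$
The two commutators in the presentation of $\bB$ each keep exactly one of these braids:
$$d_+d_--d_-d_+=(q-1)q^{k-1}\,\tp B_k,\qquad qd_+d_--d_-d_+=(q-1)q^{k}\,\tp A_k .$$
The hardest relation of $\bB$ is now a consequence of $Y_nA_k=B_kY_k$ (Proposition \ref{relations}), while the twin identity $A_kX_k=X_nB_k$ gives the stability of $d_-$. Two further observations dispose of the Cherednik operators. They preserve $L_k$ because $X_1\cdots X_kV=\tp^kV$ (Lemma \ref{ranges}). They are stable because $X_1$ intertwines $z_1$ with an operator whose stability is one of the axioms (Lemma \ref{stability}). The theorem follows (Theorem \ref{main}). From outside we use only the defining property of the Hecke symmetrizer.

The construction itself is that of \cite{BW}, as are the closed formula for $[d_+,d_-]$, the use of $\tp$, and the observation that the connecting map kills the last summand of $d_-$. Once $[d_+,d_-]$ is known, our checks of (B4) and (B5) below are essentially those of \cite{BW}. The two-term formula is a relative of the Jucys--Murphy expansion used there, since the Jucys--Murphy element is $B_k^{-1}A_k$; the saving comes from keeping the two braids apart. The stability of $Y_iX_i$ in the polynomial case is due to Ion and Wu \cite{IW}, following Knop \cite{Kn}. The element $\theta$ in Lemma \ref{stability} is the first of the reversed Cherednik elements used in \cite{BW23}.

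\section{Notation and Conventions}

\subsection{Stable-Limits}\label{limits}

The ground field is $\mathbb{Q}(q,t)$, and gradings are by $\mathbb{Z}_{\ge0}$. Given graded spaces $U^{(n)}$ and degree-preserving maps $\Pi^{(n)}:U^{(n+1)}\to U^{(n)}$, the \textbf{\textit{stable-limit}} $\varprojlim U^{(n)}$ is the inverse limit taken degree by degree. Its homogeneous elements are the sequences $(u^{(n)})$ of constant degree with $\Pi^{(n)}u^{(n+1)}=u^{(n)}$, and it is enough to specify such a sequence for large $n$. Hence linear maps of a fixed degree, defined for large $n$ and commuting with the connecting maps, induce a map of stable-limits. An identity among such maps holds in the limit if it holds for large $n$.

\subsection{Positive Double Affine Hecke Algebras}

\begin{defn}
The \textbf{\textit{positive DAHA}} $\sD_n^+$ has generators $T_1,\dots,T_{n-1}$ and $Y_1,\dots,Y_n$ of degree $0$ and $X_1,\dots,X_n$ of degree $1$. With $\tp:=X_1T_1^{-1}\cdots T_{n-1}^{-1}$, the relations are
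\begin{gather}
(T_i-1)(T_i+q)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\label{H}\\
qT_i^{-1}X_iT_i^{-1}=X_{i+1},\qquad X_iX_j=X_jX_i,\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1),\label{X}\\
T_iY_iT_i=qY_{i+1},\qquad Y_iY_j=Y_jY_i,\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1),\label{Y}\\
Y_1T_1X_1=X_2Y_1T_1,\label{XY}\\
Y_1\tp=t\,\tp Y_n.\label{t}
\end{gather}
We set $\pi:=q^{-n}Y_1T_1\cdots T_{n-1}$. A superscript $(n)$ records the rank when necessary.
\end{defn}

\begin{remark}
In \cite{BW}, relation \eqref{t} is listed just after the definition of $\sD_n^+$ and is used in the proof. The definition itself displays $Y_1X_1\cdots X_n=tX_1\cdots X_nY_1$ in its place. The two forms are equivalent when the $X_i$ are invertible. We never use the product form, so the reader may impose it or not. The theorem does need \eqref{t}; see Remark \ref{needed}.
\end{remark}

For $0\le k\le n$, let $\epsilon_k$ be the trivial idempotent of the Hecke algebra generated by the $T_j$ with $j>k$. It satisfies $T_j\epsilon_k=\epsilon_kT_j=\epsilon_k$ for $j>k$, and it fixes every vector fixed by these $T_j$.

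For $1\le k\le n$, put $A_k:=q^{n-k}T_{n-1}^{-1}\cdots T_k^{-1}$ and $B_k:=T_{n-1}\cdots T_k$; empty products are $1$. Iterating $qT_j^{-1}X_j=X_{j+1}T_j$ and $qY_{j+1}T_j^{-1}=T_jY_j$ gives
\begin{equation}\label{AB}
A_kX_k=X_nB_k,\qquad Y_nA_k=B_kY_k.
\end{equation}
Also $T_jX_{j+1}X_j=qX_jT_j^{-1}X_j=X_jX_{j+1}T_j$, so that
\begin{equation}\label{prod}
T_j\ \text{ commutes with }\ X_1\cdots X_k\ \text{ whenever } j\ne k.
\end{equation}
The next lemma is standard. We include the proof to keep the paper self-contained.

\begin{lem}\label{rotation}
\begin{itemize}
\item[(a)] $\tp T_i=T_{i+1}\tp$ for $1\le i\le n-2$, and $\tp^2T_{n-1}=T_1\tp^2$ if $n\geq 2$.
\item[(b)] $\tp Y_i=Y_{i+1}\tp$ for $1\le i\le n-1$.
\item[(c)] $\tp^kV=X_1\cdots X_kV$ for every $\sD_n^+$ module $V$ and $0\le k\le n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $\tp=X_1c$ with $c=T_1^{-1}\cdots T_{n-1}^{-1}$. The braid relations give $cT_i=T_{i+1}c$, hence the first claim. They also give $c^2T_{n-1}=cT_1^{-1}\cdots T_{n-2}^{-1}=T_1c^2$. The second claim follows, because $\tp^2=q^{-1}X_1X_2T_1^2c^2$ by \eqref{X} and $T_1$ commutes with $X_1X_2$.

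(b) By \eqref{XY}, $qX_1T_1^{-1}Y_1=T_1X_2Y_1=T_1Y_1T_1X_1T_1^{-1}=qY_2X_1T_1^{-1}$. Multiplying on the right by $T_2^{-1}\cdots T_{n-1}^{-1}$ gives the case $i=1$. The other cases follow from (a) and $Y_{i+1}=q^{-1}T_iY_iT_i$.

(c) For $k<n$ we have $q^k\tp=T_1\cdots T_kX_{k+1}T_{k+1}^{-1}\cdots T_{n-1}^{-1}$. By \eqref{prod}, $\tp X_1\cdots X_k$ is therefore $X_1\cdots X_{k+1}$ times an invertible element. Induct on $k$.
\end{proof}

\subsection{The $\bB$ Algebra}

\begin{defn}\cite{CGM}
Consider the quiver with vertices $k\ge0$, arrows $d_+:k\to k+1$ and $d_-:k+1\to k$, and loops $T_1,\dots,T_{k-1},z_1,\dots,z_k$ at $k$. Give $d_+$ degree $1$ and the other generators degree $0$, and set $\varphi:=\frac{1}{q-1}(d_+d_--d_-d_+)$. The algebra $\bB$ is the path algebra modulo the following relations among paths starting at $k$:
\begin{itemize}
\item[(B1)] relations \eqref{H} and \eqref{Y}, with $z_i$ in place of $Y_i$;
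\item[(B2)] $d_+T_i=T_{i+1}d_+$ for $i\le k-1$,\quad $d_+z_i=z_{i+1}d_+$ for $i\le k$,\quad $T_1d_+^2=d_+^2$;
\item[(B3)] $d_-T_i=T_id_-$ for $i\le k-2$,\quad $d_-z_i=z_id_-$ for $i\le k-1$,\quad $d_-^2T_{k-1}=d_-^2$ for $k\ge2$;
\item[(B4)] $q\varphi d_-=d_-\varphi T_{k-1}$ for $k\ge2$;
\item[(B5)] $T_1\varphi d_+=qd_+\varphi$ for $k\ge1$;
\item[(B6)] $z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k$ for $k\ge1$.
\end{itemize}
\end{defn}

\section{Main Construction}

\subsection{The $\bB$ Relations From $\sD_n^+$}

Fix a graded $\sD_n^+$ module $V$.

\begin{defn}\cite{BW}\label{operators}
For $0\le k\le n$ let $L_k=L_k(V):=X_1\cdots X_k\epsilon_k(V)$. On $L_k$ consider the operators $T_i$ for $i<k$ and $z_i:=(qt)^{-1}Y_i$ for $i\le k$, together with
$$d_+:=q^kX_1T_1^{-1}\cdots T_k^{-1}\quad(k<n),\qquad d_-:=(q-1)\sum_{j=k}^{n}q^{j-k}\,T_{j-1}^{-1}\cdots T_k^{-1}\quad(k\ge1).$$
\end{defn}

By \eqref{prod}, $\epsilon_k$ commutes with $X_1\cdots X_k$. So, with Lemma \ref{rotation}(c),
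\begin{equation}\label{L}
L_k=\{\,v\in X_1\cdots X_kV=\tp^kV\ \mid\ T_jv=v\text{ for all }j>k\,\}.
\end{equation}

\begin{lem}\label{ranges}
The operators $T_i$ and $z_i$ preserve $L_k$. Moreover $d_+=q^k\tp$ on $L_k$, and $d_+L_k\subset L_{k+1}$.
\end{lem}

\begin{proof}
Both $T_i$ and $z_i$ commute with the $T_j$ for $j>k$. The former preserves $X_1\cdots X_kV$ by \eqref{prod}. The latter preserves $\tp^kV$, because by \eqref{t} and Lemma \ref{rotation}(b), moving a $Y$ past $\tp$ yields a multiple of another $Y$. For $v\in L_k$, \eqref{L} gives $d_+v=q^k\tp v\in\tp^{k+1}V$, and $T_j\tp v=\tp T_{j-1}v=\tp v$ for $j>k+1$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{two-term}
For $1\le k\le n$ we have $d_-L_k\subset L_{k-1}$ and $d_-=qA_k-B_k$ on $L_k$. If also $k<n$, then on $L_k$
\begin{equation}\label{comm}
\varphi=q^{k-1}\,\tp B_k,\qquad qd_+d_--d_-d_+=(q-1)q^k\,\tp A_k.
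\end{equation}
\end{lem}

\begin{proof}
For $v\in L_k$ and $k\le j\le n$ put $v_j:=q^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}v$. Thus $v_k=v$, $v_n=A_kv$ and $d_-v=(q-1)(v_k+\dots+v_n)$. For $k\le j<n$ we have the Burau formulas
\begin{equation}\label{burau}
T_jv_j=v_{j+1}-(q-1)v_j,\qquad T_jv_{j+1}=qv_j,\qquad T_jv_i=v_i\quad(i\ne j,j+1).
\end{equation}
The first two restate $v_{j+1}=qT_j^{-1}v_j=(T_j+q-1)v_j$. For the third, move $T_j$ to the right through $T_{i-1}^{-1}\cdots T_k^{-1}$. It comes out as $T_j$ if $i<j$ and as $T_{j+1}$ if $i>j+1$. In both cases its index exceeds $k$, so it fixes $v$.

By \eqref{burau}, $d_-v$ is fixed by every $T_j$ with $j\ge k$. It lies in $X_1\cdots X_{k-1}V$ by \eqref{prod}, hence in $L_{k-1}$. Next, applying $T_k,T_{k+1},\dots,T_{n-1}$ to $v$ in turn, \eqref{burau} gives $B_kv=v_n-(q-1)(v_k+\dots+v_{n-1})$. That is,
\begin{equation}\label{telescope}
(q-1)(v_k+\dots+v_{n-1})=(A_k-B_k)v.
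\end{equation}
Adding $(q-1)v_n$ yields $d_-v=(qA_k-B_k)v$.

Now let $k<n$. By Lemma \ref{rotation}(a), the summands of $d_-$ at the vector $\tp v\in L_{k+1}$ are $\tp v_k,\dots,\tp v_{n-1}$, so \eqref{telescope} also computes $d_-d_+v$. We obtain
$$d_+d_-=q^{k-1}\tp(qA_k-B_k),\qquad d_-d_+=q^k\tp(A_k-B_k).$$
Eliminating $A_k$ or $B_k$ gives \eqref{comm}.
\end{proof}

\begin{prop}\label{relations}
Every defining relation of $\bB$ whose paths visit only vertices $\le n$ holds on $\bigoplus_{k=0}^nL_k$.
\end{prop}

\begin{proof}
All identities below are between operators on $L_k$.

(B1) is part of the definition of $\sD_n^+$.

(B2) is Lemma \ref{rotation}(a,b), since $d_+=q^k\tp$. For $T_1d_+^2=d_+^2$ we have $k\le n-2$, so $T_{n-1}$ is the identity on $L_k$.

(B3) The operator $d_-$ involves only the $T_j$ with $j\ge k$, which gives the first two relations. For the third, $d_-^2$ takes values in $L_{k-2}$, and $\epsilon_{k-2}$ absorbs every $T_j^{\pm1}$ with $j\ge k-1$. So $d_-^2=\epsilon_{k-2}d_-^2$ is a scalar multiple of $\epsilon_{k-2}$, and $\epsilon_{k-2}T_{k-1}=\epsilon_{k-2}$.

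(B4) By \eqref{comm}, $q\varphi$ on $L_{k-1}$ and $\varphi T_{k-1}$ on $L_k$ are both given by $q^{k-1}\tp B_{k-1}=q^{k-1}X_1T_1^{-1}\cdots T_{k-2}^{-1}$. This element commutes with the $T_j$ for $j\ge k$, hence with the sum defining $d_-$.

(B5) By \eqref{comm} and Lemma \ref{rotation}(a),
$$T_1\varphi d_+=q^{2k}\,T_1\tp B_{k+1}\tp=q^{2k}\,T_1\tp^2\,T_{n-2}\cdots T_k=q^{2k}\,\tp^2B_k=qd_+\varphi.$$

(B6) By \eqref{comm}, this relation reads $Y_1\tp A_k=t\,\tp B_kY_k$. Both sides equal $t\,\tp Y_nA_k$, by \eqref{t} and \eqref{AB}.
\end{proof}

\subsection{$\bB$ Modules From Compatible Sequences}

\begin{defn}\cite{BW}
A \textbf{\textit{compatible sequence}} $C$ consists of graded $\sD_n^+$ modules $V^{(n)}$, for $n\ge n_0$, and degree-preserving linear maps $\Pi^{(n)}:V^{(n+1)}\to V^{(n)}$ which commute with $T_1,\dots,T_{n-1},X_1,\dots,X_n$ and satisfy
$$\Pi^{(n)}X_{n+1}=0,\qquad \Pi^{(n)}\pi^{(n+1)}T_n=\pi^{(n)}\Pi^{(n)}.$$
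A morphism of compatible sequences is a family of degree-preserving $\sD_n^+$ module maps, given for all large $n$, which commute with the connecting maps. The resulting category is denoted by $\mathfrak{C}$.
\end{defn}

\begin{lem}\label{stability}
For $k\le n$, the map $\Pi=\Pi^{(n)}$ sends $L_k(V^{(n+1)})$ into $L_k(V^{(n)})$ and commutes with each operator that Definition \ref{operators} provides on $L_k(V^{(n)})$.
\end{lem}

\begin{proof}
The inclusion follows from \eqref{L}. The formulas for $T_i$ and $d_+$ do not depend on the rank, so these operators commute with $\Pi$. The sum defining $d_-$ has one extra term in rank $n+1$, namely $(q-1)A_k^{(n+1)}$. By \eqref{AB} this term sends $L_k(V^{(n+1)})\subset X_kV^{(n+1)}$ into $X_{n+1}V^{(n+1)}$, which $\Pi$ kills.

Since $z_{i+1}=q^{-1}T_iz_iT_i$, it remains to treat $z_1$. In any rank, put $\theta:=\pi B_1$. We have $X_1=\tp B_1$, and $Y_n=qB_1\pi$ by \eqref{AB}. So \eqref{t} gives
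$$z_1X_1=(qt)^{-1}Y_1\tp B_1=q^{-1}\tp Y_nB_1=X_1\theta.$$
The last axiom for $\Pi$, multiplied on the right by $T_{n-1}\cdots T_1$, says $\Pi\theta^{(n+1)}=\theta^{(n)}\Pi$. Therefore $\Pi$ commutes with $z_1$ on $X_1V^{(n+1)}$, and this space contains $L_k(V^{(n+1)})$ for $k\ge1$.
\end{proof}

We may thus form $\fL_k(C):=\varprojlim_nL_k(V^{(n)})$ and $\fL_\bullet(C):=\bigoplus_{k\ge0}\fL_k(C)$.

\begin{thm}[Main Theorem; {\cite[Theorem 3.12]{BW}}]\label{main}
The operators of Definition \ref{operators}, applied componentwise, make $\fL_\bullet(C)$ a graded $\bB$ module. The assignment $C\mapsto\fL_\bullet(C)$ is a covariant functor from $\mathfrak{C}$ to the category of graded $\bB$ modules.
\end{thm}

\begin{proof}
Let the idempotent at the vertex $k$ act as the projection onto $\fL_k(C)$. By Lemma \ref{stability} and Section \ref{limits}, the operators $T_i,z_i,d_+,d_-$ pass to the stable-limit, where they have degrees $0,0,1,0$. A relation starting at $k$ visits only vertices $\le k+2$. By Proposition \ref{relations} it holds in every rank $n\ge k+2$, hence on $\fL_k(C)$.

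The spaces $L_k$ and the operators on them are defined by elements of $\sD_n^+$, so every $\sD_n^+$ module map respects them. Applied componentwise, a morphism $C\to D$ therefore gives a degree-preserving $\bB$ module map $\fL_\bullet(C)\to\fL_\bullet(D)$. Identities and compositions are preserved because they are computed componentwise.
\end{proof}

We close with two remarks which are not part of the proof.

\begin{remark}
Let $v\in\fL_k(C)$ with $k\ge1$. As $\Pi^{(n)}$ kills $A_k^{(n+1)}v^{(n+1)}$, the two-term formula in rank $n+1$ gives $(d_-v)^{(n)}=-\Pi^{(n)}T_n\cdots T_k\,v^{(n+1)}$. So in $\varprojlim V^{(n)}$,
$$d_-v=-\lim_{m\to\infty}T_m\cdots T_{k+1}T_k\,v,$$
in the sense that each component is eventually constant. Up to sign, $d_-$ carries the $k$-th strand off to infinity.
\end{remark}

\begin{remark}\label{needed}
Theorem \ref{main} fails if \eqref{t} is dropped and only $Y_1X_1\cdots X_n=tX_1\cdots X_nY_1$ is imposed. Let $V^{(n)}$ be the polynomial representation of DAHA with $t$ replaced by $t^2$, modulo polynomials of degree $\ge n$, and let $\Pi^{(n)}$ set $x_{n+1}=0$. Relations \eqref{H}--\eqref{XY} do not involve $t$, and the product relation holds because $X_1\cdots X_n$ acts by zero. The truncation disappears in the stable-limit, so (B6) holds there with $qt^2$ in place of $qt$. Since $\varphi z_1x_1$ is a nonzero multiple of $x_1^2$ in $\fL_1$, relation (B6) itself does not hold.
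\end{remark}

\begin{thebibliography}{CGM20}

\bibitem[BW23]{BW23}
M. Bechtloff Weising, \textit{Murnaghan-type representations of the elliptic Hall algebra}, arXiv:2310.10249.

\bibitem[BW24]{BW}
M. Bechtloff Weising, \textit{Double Dyck path algebra representations from DAHA}, arXiv:2402.02843.

\bibitem[Bur35]{Bu}
W. Burau, \textit{\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 179--186.

\bibitem[CGM20]{CGM}
E. Carlsson, E. Gorsky and A. Mellit, \textit{The $\mathbb{A}_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020), 1303--1336.

\bibitem[CM18]{CM}
E. Carlsson and A. Mellit, \textit{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[Che05]{Ch}
I. Cherednik, \textit{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

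\bibitem[GGS25]{GGS}
N. Gonz\'alez, E. Gorsky and J. Simental, \textit{The elliptic Hall algebra and the double Dyck path algebra}, arXiv:2502.16113.

\bibitem[IW22]{IW}
B. Ion and D. Wu, \textit{The stable limit DAHA and the double Dyck path algebra}, J. Inst. Math. Jussieu (published online 2022), arXiv:2011.12189.

\bibitem[Kno07]{Kn}
F. Knop, \textit{Composition Kostka functions}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007.

\bibitem[Nov24]{Nov}
C. Novarini, \textit{DAHA and Dyck path algebras}, doctoral thesis, University of Vienna, 2024.

\end{thebibliography}

\end{document}
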